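\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lx}{\langle x\rangle}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Optimal Growth Conditions for Comparison in Second Order Bellman-Isaacs Equations with Unbounded Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the growth classes in which comparison holds for degenerate parabolic Bellman-Isaacs equations with one unbounded, coercively penalized control. For quadratic costs and nondecreasing $h,k\geq1$, a subsolution bounded above by $|x|^2h(\log|x|)$ can be compared with a supersolution bounded below by $-|x|^2k(\log|x|)$, for all such equations and all initial data, if and only if $\int^\infty dr/\sqrt{h(h+k)}=\infty$. The criterion is exact in every dimension and extends to costs of any order $p>1$. We also find the optimal class when the initial data grow at most quadratically.
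\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
w_t+F(x,t,Dw,D^2w)=0&\mbox{in }\R^N\times(0,T),\\[1mm]
w(x,0)=\psi(x)&\mbox{in }\R^N,
\end{array}\right.
\end{equation}
for the Isaacs Hamiltonian
\begin{equation}\label{F}
F(x,t,q,X)=\inf_{\alpha\in A}\sup_{\beta\in B}
\big\{b\cdot q+\ell-\Tr[\sigma\sigma^TX]\big\},
\end{equation}
where $b,\ell,\sigma$ are functions of $(x,t,\alpha,\beta)$. The set $A$ may be unbounded, the cost $\ell$ grows at least like $|\alpha|^p$ with $p>1$, and the diffusion may degenerate. When $B$ is a single point we speak of a Bellman equation. The basic example, with $p=2$, comes from the stochastic linear quadratic problem.

For $p=2$, Da Lio and Ley \cite[Theorem 2.1]{dl06} compared semicontinuous viscosity sub- and supersolutions of (\ref{eq}) which are $O(1+|x|^2)$, with $\psi$ in the same class. They later treated the class $O(1+|x|^p)$ in \cite{dl11}, and Koike and Ley \cite{kl11} considered stationary equations. These are the closest results that we know of. For convex first order equations a one-sided bound on the solutions can be enough, see Alvarez \cite{alv}, Bardi and Da Lio \cite{bdl} and Ishii \cite{ish97}. The same is true of certain viscous Hamilton-Jacobi equations, see Barles, Quaas and Rodr\'{\i}guez-Paredes \cite{bqr}. For the heat equation the exact uniqueness classes are given by the integral test of T\"acklind \cite{tac}. For Lipschitz nonlinearities and coefficients of linear growth, Barles, Buckdahn and Pardoux \cite{bbp} obtained uniqueness for growth of order $\exp(C\log^2|x|)$.

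Our purpose is to find the exact growth condition for (\ref{eq}). Take $p=2$ for the moment, and consider a subsolution $U$ and a supersolution $V$ such that, for large $|x|$,
$$
U\leq C|x|^2h(\log|x|),\qquad V\geq-C|x|^2k(\log|x|),
$$
where $h,k\geq1$ are nondecreasing. We prove that $U(\cdot,0)\leq V(\cdot,0)$ implies $U\leq V$, for every equation with the growth conditions of \cite{dl06}, if and only if
\begin{equation}\label{crit2}
\int^\infty\frac{dr}{\sqrt{h(r)\,(h(r)+k(r))}}=\infty
\end{equation}
(Theorems \ref{main} and \ref{sharp}). Nothing else is required of the initial data. In the positive direction the coefficients may also grow faster than in \cite{dl06}.

The two bounds in (\ref{crit2}) cannot be chosen independently. For instance, $(h,k)=(r,r)$ and $(h,k)=(1,r^2)$ are admissible, but $(r,r^2)$ is not. A one-sided bound is never enough: for $N\geq2$ there is a Bellman equation, satisfying the assumptions of \cite{dl06} on the Hamiltonian, with two nonpositive continuous solutions of order $|x|^2\log^{2+\eps}|x|$ and the same initial data.

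The proof starts from the linearization of \cite{ish97,dl06}, which gives a differential inequality for $U-\mu V$, $\mu<1$. In those works $\mu$ is fixed while a barrier is constructed, and is sent to $1$ at the end. We instead treat $\kappa=1/(1-\mu)$ as an additional variable in the maximization. The optimality condition in $\kappa$ determines the value of $V$ at the contact point, and this is how the lower bound on $V$ enters. The resulting estimate is then iterated on shrinking balls, in the manner of T\"acklind's theorem.

The paper is arranged as follows. Section \ref{sec2} contains the comparison theorem and an existence result. In Section \ref{sec3} we show that the integral condition is necessary. In Section \ref{sec4} we return to the initial data of \cite{dl06}, for which the optimal lower bound on $V$ turns out to be much weaker.

\section{Comparison result for equation (\ref{eq})}\label{sec2}

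We set $p'=p/(p-1)$, $\lx=(1+|x|^2)^{1/2}$ and
$$
s=s(x)=\log\lx,\qquad\mbox{so that}\qquad|Ds|\leq\lx^{-1},\quad|D^2s|\leq\lx^{-2}.
$$
We use the operator norm for symmetric matrices, and $|\sigma|^2=\Tr[\sigma\sigma^T]$. A \emph{weight} is a continuous nondecreasing function from $[0,\infty)$ to $[1,\infty)$. Subsolutions (supersolutions) are real-valued upper (lower) semicontinuous functions on $\R^N\times[0,T)$ which satisfy the viscosity inequality in $\R^N\times(0,T)$.

The set $A$ is a nonempty subset of a normed space and $B$ is any nonempty set. In the following assumptions $\bar C$ and $\nu$ are positive constants, and the inequalities hold for all $t,\alpha,\beta$.

\medskip\noindent\textbf{(H1)} (Regularity) $F$ is real-valued and continuous. For each $R>0$ there are a constant $C_R$ and a modulus $m_R$ such that, for $|x|,|y|\leq R$,
\begin{align*}
|b(x,\cdot)-b(y,\cdot)|&\leq C_R(1+|\alpha|^p)|x-y|,\\
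|\sigma(x,\cdot)-\sigma(y,\cdot)|^2&\leq C_R(1+|\alpha|^p)|x-y|^2,\\
|\ell(x,\cdot)-\ell(y,\cdot)|&\leq(1+|\alpha|^p)\,m_R(|x-y|).
\end{align*}
\textbf{(H2)} (Growth with respect to a weight $h$)
$$
|b|+\frac{|\sigma|^2}{\lx}\leq\bar C\big(\lx h(s)+|\alpha|\big),\qquad
\ell\geq\nu|\alpha|^p-\bar C\lx^ph(s)^p.
$$
\textbf{(H3)} (Standard growth)
$$
|b|\leq\bar C(\lx+|\alpha|),\qquad|\sigma|\leq\bar C\lx,\qquad
\nu|\alpha|^p-\bar C\lx^p\leq\ell\leq\bar C(\lx^p+|\alpha|^p).
$$

\begin{Remark}\rm
(i) \textbf{(H3)} implies \textbf{(H2)} for every weight $h$.

(ii) The Hamiltonian $H+G$ of \cite{dl06} has the form (\ref{F}): in the notation of that paper, take the drift $b-g$, the cost $\ell-f$ and the block matrix $(\sigma\ c)$. Its assumptions (A1) and (A2), with the continuity of $H$ and $G$ assumed there, give \textbf{(H1)} and \textbf{(H3)} with $p=2$.

(iii) We do not treat the dependence on $w$, or the diffusions of linear growth in $\alpha$, considered in \cite{dl11}. Nor do we treat two unbounded controls with costs of opposite signs.
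\end{Remark}

\begin{Theorem}\label{main}
Let $h,k$ be weights such that
\begin{equation}\label{crit}
\int_0^\infty\frac{dr}{h(r)^{1/p}\,(h(r)+k(r))^{1/p'}}=\infty,
\end{equation}
and assume \textbf{(H1)} and \textbf{(H2)}. Let $U$ be a subsolution and $V$ a supersolution of the equation in (\ref{eq}), with $U(\cdot,0)\leq V(\cdot,0)$. Suppose that, for some $\hat C>0$,
\begin{equation}\label{class}
U\leq\hat C\lx^ph(s)^{p-1},\qquad V\geq-\hat C\lx^pk(s)^{p-1}\qquad\mbox{in }\R^N\times[0,T).
\end{equation}
Then $U\leq V$ in $\R^N\times[0,T)$.
\end{Theorem}

\begin{Example}\rm
The comparison theorem of \cite{dl06} corresponds to $p=2$ and $h=k=1$. For $p=2$ and $a,a'\geq0$, the bounds
$$
U\leq C\lx^2(1+s)^{a},\qquad V\geq-C\lx^2(1+s)^{a'}
$$
satisfy (\ref{crit}) exactly when $a\leq1$ and $a+a'\leq2$.
\end{Example}

\begin{Corollary}\label{exist}
Assume \textbf{(H1)} and \textbf{(H3)}, and let $\psi$ be continuous with
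$$
-C\lx^p(1+s)^p\leq\psi\leq C\lx^p.
$$
There is $\tau>0$ such that (\ref{eq}) has exactly one continuous solution in $\R^N\times[0,\tau)$ satisfying bounds of the same form.
\end{Corollary}

By Theorem \ref{sharp} below, uniqueness may fail for $N\geq2$ if $(1+s)^p$ is replaced by $(1+s)^{p+\eps}$.

\medskip
{\it Proof of Corollary \ref{exist}.}
Theorem \ref{main} applies with $h=1$ and $k=(1+r)^{p'}$. By \textbf{(H3)} and Young's inequality, if $K$ and then $\rho$ are large, the functions $\underline u=-Ke^{\rho t}\lx^p(1+s)^p$ and $\overline u=Ke^{\rho t}\lx^p$ are a sub- and a supersolution for $t<\tau=\min\{T,1/\rho\}$. They enclose $\psi$ at $t=0$.

Fix $z\in\R^N$ and $\eps>0$. If $K_1$ and then $K_2$ are large, $\psi(z)-\eps-K_1|x-z|^2-K_2t$ is a subsolution for $|x-z|<1$. It lies below $\psi$ at $t=0$, and below $\underline u$ for $1/2\leq|x-z|\leq1$. Its maximum with $\underline u$ therefore extends to a global subsolution. Upper barriers are built in the same way. Perron's method \cite{ish87,cil} now gives a function whose semicontinuous envelopes are a sub- and a supersolution equal to $\psi$ at $t=0$. They coincide by Theorem \ref{main}.~$\Box$

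\medskip
{\it Proof of Theorem \ref{main}.}
For $\kappa\geq1$ put
$$
W_\kappa=\kappa U-(\kappa-1)V=U+(\kappa-1)(U-V),
$$
and define
$$
\Theta(x,t)=\sup\big\{\log\kappa:\ \kappa\geq1,\ W_\kappa(x,t)\leq2\hat C\lx^ph(s)^{p-1}\big\}.
$$
Since $W_\kappa$ is affine in $\kappa$ and $W_1=U$, the set of admissible $\kappa$ is an interval containing $1$. Thus $\Theta\geq0$, and $\Theta(x,t)=\infty$ exactly when $U(x,t)\leq V(x,t)$. For $a\geq1$ and $R\geq0$ let
$$
\gamma_a(r)=\Big(\frac a{a+k(r)}\Big)^{1/p'},\qquad\Lambda_{a,R}(x)=\int_{s(x)}^R\gamma_a(r)\,dr.
$$
The function $\gamma_a\leq1$ is nonincreasing in $r$ and nondecreasing in $a$. We use two lemmas, which are proved afterwards.

\begin{Lemma}\label{lin}
There is $C_1=C_1(p,\nu,\bar C)$ such that, for every $\kappa>1$, $W_\kappa$ is a viscosity subsolution of
\begin{equation}\label{extremal}
w_t\leq C_1\Big[\big(|Dw|+\lx|D^2w|\big)^{p'}+\lx^ph(s)^p\Big]\quad\mbox{in }\R^N\times(0,T).
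\end{equation}
\end{Lemma}

\begin{Lemma}\label{key}
There is $L=L(p,\nu,\bar C,\hat C)$ with the following property. Let $a\geq h(R)$ and $t_0\in[0,T)$, and suppose that $\Theta(\cdot,t_0)\geq\Lambda_{a,R}$ in $\R^N$. Then
$$
\Theta(x,t)\geq\Lambda_{a,R}(x)-La(t-t_0)-L(1+\log a)\quad\mbox{in }\R^N\times[t_0,T).
$$
\end{Lemma}

Let $f$ denote the integrand in (\ref{crit}). Wherever $h\leq a$ we have
\begin{equation}\label{gf}
\gamma_a\geq\big(h/(h+k)\big)^{1/p'}=hf\geq f.
\end{equation}

{\it Step 1. Bounded $h$.} Take $a=\sup h$. As $\Theta(\cdot,0)=\infty$, Lemma \ref{key} applies with $t_0=0$ and any $R$. By (\ref{gf}) and (\ref{crit}), $\Lambda_{a,R}\to\infty$ as $R\to\infty$. Hence $\Theta\equiv\infty$.

{\it Step 2. Unbounded $h$.} For large integers $n$ choose $R_n$ with $h(R_n)=2^n$. Then $R_n\uparrow\infty$. Write $\Lambda_n=\Lambda_{2^n,R_n}$ and
$$
G_n=\int_{R_{n-1}}^{R_n}\gamma_{2^n}\,dr,\qquad\tau_n=\frac{(G_n-L(1+n))^+}{L\,2^n}.
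$$
By (\ref{gf}), $G_n\geq2^{n-1}\int_{R_{n-1}}^{R_n}f\,dr$, so $\sum\tau_n=\infty$. We claim that
\begin{equation}\label{step}
\Theta(\cdot,t_0)\geq\Lambda_n\quad\Longrightarrow\quad\Theta(\cdot,t)\geq\Lambda_{n-1}\ \mbox{ for }t_0\leq t\leq t_0+\tau_n,\ t<T.
\end{equation}
Where $s>R_{n-1}$ this holds because $\Lambda_{n-1}<0$. Where $s\leq R_{n-1}$ we have $\Lambda_n\geq\Lambda_{n-1}+G_n$. So the claim is immediate if $\tau_n=0$, and follows from Lemma \ref{key} if $\tau_n>0$.

Fix $m$ and choose $n$ with $\tau_{m+1}+\dots+\tau_n\geq T$. Starting from $\Theta(\cdot,0)\geq\Lambda_n$ and applying (\ref{step}) $n-m$ times, we get $\Theta(\cdot,t)\geq\Lambda_m$ for all $t<T$. Finally $\Lambda_m\to\infty$ as $m\to\infty$, by (\ref{gf}).~$\Box$

\medskip
{\it Proof of Lemma \ref{lin}.}
This is the argument of \cite[Lemma 2.2]{dl06}, adapted to our assumptions. Let $W_\kappa-\varphi$ have a strict local maximum at $(\bar x,\bar t)$, with $0<\bar t<T$. On a small compact neighborhood, maximize
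$$
\kappa U(x,t)-(\kappa-1)V(y,t)-\varphi(x,t)-\frac{|x-y|^2}{2\eps}.
$$
As $\eps\to0$, the maximum points $(x,y,t)$ tend to $(\bar x,\bar x,\bar t)$, and $|x-y|^2/\eps\to0$. Put $q=(x-y)/\eps$. Since $F$ is continuous, \cite[Theorem 8.3]{cil} applies and gives $\tau,X,Y$ such that
\begin{gather*}
(\tau+\varphi_t,\,q+D\varphi,\,X+D^2\varphi)\in\bar{\mathcal P}^{2,+}(\kappa U)(x,t),\\
(\tau,q,Y)\in\bar{\mathcal P}^{2,-}((\kappa-1)V)(y,t),
\end{gather*}
and $X\xi\cdot\xi-Y\xi'\cdot\xi'\leq3|\xi-\xi'|^2/\eps$ for all $\xi,\xi'$.

The functions $\kappa U$ and $(\kappa-1)V$ are a sub- and a supersolution of the equations with costs $\kappa\ell$ and $(\kappa-1)\ell$. Subtract the two inequalities, and bound the difference of the inf-sups by the supremum of the differences. With subscripts indicating the point of evaluation,
$$
\varphi_t\leq\sup_{\alpha,\beta}\big\{-b_x\cdot D\varphi+\Tr[\sigma_x\sigma_x^TD^2\varphi]-\ell_x+\mathcal E\big\},
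$$
where
$$
\mathcal E=(b_y-b_x)\cdot q+(\kappa-1)(\ell_y-\ell_x)+\frac3\eps|\sigma_x-\sigma_y|^2.
$$
By \textbf{(H1)}, $\mathcal E\leq\delta_\eps(1+|\alpha|^p)$ with $\delta_\eps\to0$. Let $P=|D\varphi|+\lx|D^2\varphi|$. Once $\delta_\eps\leq\nu/2$, \textbf{(H2)} gives
$$
\varphi_t\leq\sup_\alpha\Big\{\bar C(\lx h+|\alpha|)P-\frac\nu2|\alpha|^p\Big\}+\bar C\lx^ph^p+\delta_\eps.
$$
Apply Young's inequality and let $\eps\to0$.~$\Box$

\medskip
{\it Proof of Lemma \ref{key}.}
Write $\Lambda=\Lambda_{a,R}$ and define $M$ by $(M/2p)^{p-1}=3\hat C$. In this proof $C$ depends only on $p,\nu,\bar C,\hat C$. Consider the set
$$
E=\big\{(x,t,\kappa):\ s(x)\leq R,\ t_0\leq t<T,\ \kappa\geq1,\ W_\kappa(x,t)\geq3\hat Ca^{p-1}\lx^p\big\}.
$$
On $E$ define $d=d(x,t,\kappa)\in(0,2p]$ by
\begin{equation}\label{defd}
W_\kappa(x,t)=\lx^p(Ma/d)^{p-1}.
\end{equation}
The last constraint in $E$ is strict exactly when $d<2p$. For $\eta>0$ let
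$$
J(x,t,\kappa)=\Lambda(x)-L_0a(t-t_0)-\frac\eta{T-t}-\log\kappa-d(x,t,\kappa).
$$
We show that $J\leq0$ on $E$ if $L_0$ is large, depending only on $p,\nu,\bar C,\hat C$. Suppose that $\sup_EJ>0$.

{\it Step 1. The maximum point.} The function $W_\kappa(x,t)$ is upper semicontinuous in $(x,t,\kappa)$, and hence so is $J$. On $\{J\geq0\}$, $\kappa$ is bounded and $t$ stays away from $T$. So $J$ attains its supremum at some $(\bar x,\bar t,\bar\kappa)\in E$. Write $\bar s,\bar d,W$ for the values of $s,d,W_\kappa$ there.

Since $J>0$ at this point, $\log\bar\kappa<\Lambda(\bar x)$, and in particular $\bar s<R$. If $\bar t=t_0$, the hypothesis on $\Theta$ would give $W\leq2\hat Ca^{p-1}\langle\bar x\rangle^p$, contrary to the definition of $E$. Hence $\bar t>t_0$.

{\it Step 2. Variation of $\kappa$.} All functions are evaluated at the maximum point. By (\ref{class}), $U\leq W/3$, so
$$
(\bar\kappa-1)(U-V)=W-U\geq2W/3.
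$$
Thus $\bar\kappa>1$ and $U>V$, and we remain in $E$ when $\kappa$ increases. It follows that
$$
0\geq\frac{\partial J}{\partial\kappa}=-\frac1{\bar\kappa}+\frac{\bar d\,(U-V)}{(p-1)W}.
$$
Together these inequalities give $\bar d\leq\frac32(p-1)<2p$. So $\kappa$ may also be decreased, and $\partial J/\partial\kappa=0$. As $W=V+\bar\kappa(U-V)$, this means that
$$
-V=\Big(\frac{p-1}{\bar d}-1\Big)W.
$$
If $\bar d\leq(p-1)/2$, the lower bound on $V$ and (\ref{defd}) yield
$$
\frac{p-1}{2\bar d}\Big(\frac{Ma}{\bar d}\Big)^{p-1}\leq\hat Ck(\bar s)^{p-1},
\qquad\mbox{whence}\qquad\gamma_a(\bar s)^p\leq\Big(\frac a{k(\bar s)}\Big)^{p-1}\leq C\bar d^{\,p}.
$$
If $\bar d>(p-1)/2$ we simply use $\gamma_a\leq1$. In both cases
\begin{equation}\label{slope}
\bar\gamma:=\gamma_a(\bar s)\leq C\bar d.
\end{equation}

{\it Step 3. The viscosity inequality.} Near $(\bar x,\bar t)$ put
\begin{gather*}
\tilde d(x,t)=\bar d-\bar\gamma\,(s(x)-\bar s)-L_0a(t-\bar t)-\frac\eta{T-t}+\frac\eta{T-\bar t},\\
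\varphi(x,t)=\lx^p\big(Ma/\tilde d(x,t)\big)^{p-1}.
\end{gather*}
On a small neighborhood we have $0<\tilde d<2p$. Also $\Lambda(x)\geq\Lambda(\bar x)-\bar\gamma(s(x)-\bar s)$, because $\gamma_a$ is nonincreasing. If $W_{\bar\kappa}>\varphi$ at a point $(x,t)$ of this neighborhood, then $(x,t,\bar\kappa)\in E$ and $d<\tilde d$ there, so that $J$ exceeds its maximum. Therefore $\varphi$ touches $W_{\bar\kappa}$ from above at $(\bar x,\bar t)$.

At this point, the first two derivatives of $\log\varphi$ with respect to $s$ are $p+(p-1)\bar\gamma/\bar d$ and $(p-1)\bar\gamma^2/\bar d^2$. They are bounded, by (\ref{slope}). Consequently
$$
\big(|D\varphi|+\langle\bar x\rangle|D^2\varphi|\big)^{p'}\leq C\Big(\frac\varphi{\langle\bar x\rangle}\Big)^{p'}
=C\langle\bar x\rangle^p\Big(\frac{Ma}{\bar d}\Big)^p=CM\,\frac{a\varphi}{\bar d}.
$$
The term $\langle\bar x\rangle^ph(\bar s)^p$ obeys a bound of the same form, since $h(\bar s)\leq a$ and $\bar d\leq2p$. On the other hand $\varphi_t\geq(p-1)L_0a\varphi/\bar d$. For large $L_0$ this contradicts (\ref{extremal}). Hence $J\leq0$ on $E$.

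{\it Step 4. Conclusion.} Let $t\geq t_0$ and $0\leq\log\kappa<\Lambda(x)-L_0a(t-t_0)-2p$. Then $s(x)<R$, and taking $\eta$ small we see that $(x,t,\kappa)\notin E$. That is, $W_\kappa(x,t)<3\hat Ca^{p-1}\lx^p$. With $\eps=a^{1-p}/3$,
$$
W_{1+\eps(\kappa-1)}=(1-\eps)U+\eps W_\kappa\leq2\hat C\lx^ph(s)^{p-1},
$$
so $\Theta(x,t)\geq\log(\eps\kappa)$. Recalling that $\Theta\geq0$, we obtain everywhere
$$
\Theta\geq\Lambda-L_0a(t-t_0)-2p-\log3-(p-1)\log a.\qquad\Box
$$

\section{Optimality of the growth condition}\label{sec3}

This section proves the converse of Theorem \ref{main}. Bellman equations with standard growth suffice for this.

\begin{Theorem}\label{sharp}
Let $T>0$, and let $h,k$ be weights for which the integral in (\ref{crit}) converges.

(i) If $N\geq2$, there is a time-independent Bellman equation satisfying \textbf{(H1)} and \textbf{(H3)} which has two distinct continuous solutions with the same initial data. Each of them satisfies both bounds in (\ref{class}). For $p=2$ the equation satisfies assumption (A1) of \cite{dl06}.

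(ii) If $N=1$, there is a Bellman equation satisfying \textbf{(H1)} and \textbf{(H3)}, with a subsolution $U$ and a supersolution $V$ which have the same continuous initial data and satisfy (\ref{class}), and such that $U>V$ somewhere.
\end{Theorem}

The following picture motivates the construction but is not used in the proof. A controlled particle runs to infinity in finite time, with speed $v$ in the variable $r=\log x_1$, and pays $c$ per unit of $r$. Noise removes it from its path at rate $\omega$, and it then collects a reward of order $g$. The upper bound in (\ref{class}) limits these rewards. The lower bound limits the outstanding debt $Z$ of a surviving particle.

\subsection{Two preliminary lemmas}

From now on $C$ may depend on $h$ and $k$.

\begin{Lemma}\label{profiles}
Suppose that the integral in (\ref{crit}) converges. There are $r_0\geq1$, $\delta>0$ and smooth positive functions $g,c,v,\omega,Y,Z$ on $[r_0,\infty)$ such that:

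(a) $\int_{r_0}^\infty dr/v<\infty$, \ $C^{-1}\leq v\leq Cr^C$, \ $c=\delta e^{pr}v^{p-1}$;

(b) $g\leq e^{pr}h^{p-1}$, \ $g\leq Cc$, \ $c\leq CZ$, \ $Y\leq Z\leq C(g+e^{pr}k^{p-1})$;

(c) $g\leq g'\leq Cg$, \ $|g''|\leq Cg$, \ $0\leq c'\leq2pc$, \ $|v'|\leq Cv$, \ $|Z'|\leq CZ$;

(d) $1/2\leq\omega\leq C$, \ $Y'=\omega Y$, \ $2\pi pc-g\leq\omega Z-Z'\leq2\pi pc$.
\end{Lemma}

{\it Proof of Lemma \ref{profiles}.}
{\it Step 1. Regularization.} We may decrease $h$ and $k$ as long as the integral stays finite. First replace them by $\min\{h,(2+r)^2\}$ and $\min\{k,(2+r)^{2p'}\}$. This adds at most $(2+r)^{-2}$ to the integrand. Next replace $\log h(r)$ by $\int\log h(ru)\varrho(u)\,du$, where $\varrho$ is a smooth probability density supported in $(1/2,1)$, and do the same for $k$. The new functions are nondecreasing and lie between the old values at $r/2$ and at $r$. The first two derivatives of their logarithms are $O(r^{-1}\log r)$. Choose $r_0$ such that $h'/h\leq1/8$ and $k'/k\leq1/8$ for $r\geq r_0$.

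Put $\gamma_0=(h/(h+k))^{1/p'}$. Then $\gamma_0\leq1$, $|\gamma_0'|\leq\gamma_0/4$ and $\int^\infty\gamma_0/h<\infty$.

{\it Step 2. Enlarging $\gamma_0$.} Define $r_1<r_2<\cdots$ by $\int_{r_{j-1}}^{r_j}\gamma_0=1$, for as long as this is possible. We have $r_j-r_{j-1}\geq1$. Set
$$
\gamma(r)=\gamma_0(r)+\sum_{j\geq1}\frac1{\cosh((r-r_j)/4)}.
$$
Then $\gamma_0\leq\gamma\leq C$ and $|\gamma'|\leq\gamma/4$. Since $1/h(r)\leq e^{|r-r_j|/8}/h(r_j)$, the $j$th term contributes at most $C/h(r_j)\leq C\int_{r_{j-1}}^{r_j}\gamma_0/h$ to $\int\gamma/h$. Hence $\int^\infty\gamma/h<\infty$.

Let $n$ be the number of indices $j\geq1$ with $r_j\leq R$. Then $\int_{r_0}^R\gamma\leq C(n+1)$. Integrating over the intervals $[r_j-1,r_j]$ gives $\int_{r_0}^R\gamma^p\geq n/C$. Therefore
\begin{equation}\label{balance}
\int_{r_0}^R\gamma\,dr\leq C\Big(1+\int_{r_0}^R\gamma^p\,dr\Big)\qquad\mbox{for all }R\geq r_0.
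\end{equation}

{\it Step 3. The functions.} Fix $\delta_1\in(0,1]$ with $\delta_1\gamma^p\leq1/4$, and let
$$
g=e^{pr}h^{p-1},\quad v=\frac h\gamma,\quad Z=\frac g{\gamma^p},\quad c=\delta\gamma Z,\quad
\omega=\frac{Z'}Z+2\pi p\delta\gamma-\delta_1\gamma^p.
$$
We have $Z\leq g\gamma_0^{-p}=e^{pr}(h+k)^{p-1}$, $Z'/Z\geq3p/4$ and $\omega Z-Z'=2\pi pc-\delta_1g$. All the assertions not involving $Y$ follow from these formulas and Step 2.

Let $Y>0$ solve $Y'=\omega Y$. Then $(\log(Y/Z))'=2\pi p\delta\gamma-\delta_1\gamma^p$. By (\ref{balance}), $Y/Z$ is bounded if $\delta$ is small, and we normalize $Y$ so that $Y\leq Z$.~$\Box$

\begin{Lemma}\label{realize}
Let $f,\varsigma$ (with values in $\R^N$), $\lambda\geq0$ and $\mu>0$ be continuous functions of $(x,t)$, locally Lipschitz in $x$ uniformly in $t$. Suppose that
$$
|\varsigma|\leq C\lx,\qquad|f|\leq C\mu,\qquad C^{-1}\mu^p\leq1+\lambda\leq C\mu^p.
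$$
Then $-\max\{0,\,f\cdot q+X\varsigma\cdot\varsigma-\lambda\}$ is a Bellman Hamiltonian satisfying \textbf{(H1)} and \textbf{(H3)}.
\end{Lemma}

{\it Proof of Lemma \ref{realize}.}
Take $A=\R$, $\theta=\min\{1,|\alpha|/\mu\}$ and
$$
b=-\theta^pf,\qquad\sigma=\theta^{p/2}\varsigma,\qquad\ell=\theta^p\lambda+((|\alpha|-\mu)^+)^p.
$$
Minimizing over $\alpha$ gives the stated Hamiltonian. Moreover $|b|\leq C|\alpha|$, and $\ell+\theta^p$ is comparable to $|\alpha|^p$, which gives \textbf{(H3)}. For \textbf{(H1)}, note that $\log\theta$ is locally Lipschitz in $x$, uniformly in $\alpha\neq0$.~$\Box$

\subsection{Nonuniqueness in dimension two and higher}

{\it Proof of Theorem \ref{sharp}(i).}
Write $r=\log x_1$ and $y=x_2$, and let $\bar y$ be the projection of $y$ on $[-\pi/2,\pi/2]$. On that interval, $\zeta(y)=\pi^2/4-y^2$ satisfies $0\leq\zeta\leq\pi\cos y$.

{\it Step 1. The equation.} For $r\geq r_0$ put
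$$
\psi=Kg(r)-Z(r)\cos\bar y-c(r)\zeta(\bar y),
$$
and extend $\psi$ continuously to $x_1\leq e^{r_0}$ as a function independent of $x_1$. By Lemma \ref{profiles}(b), we can fix $K\geq1$ so that $\psi\geq-Ce^{pr}k(r)^{p-1}$. Let
\begin{gather*}
\mathcal Lw=v\,(w_r+\omega w_{yy})=x_1v\,w_{x_1}+v\omega\,w_{x_2x_2},\\
\ell_1=v\big[Kg'+(\omega Z-Z')\cos\bar y-c'\zeta(\bar y)+2\omega c\big].
\end{gather*}
Then $\mathcal L\psi=\ell_1$ for $|y|<\pi/2$, and $\mathcal L\psi=vKg'<\ell_1$ for $|y|>\pi/2$. Since $c'\zeta\leq2\pi pc\cos\bar y$, Lemma \ref{profiles} gives
$$
vc\leq\ell_1\leq Cvc,\qquad vc=\delta(x_1v)^p.
$$
Let $\chi(x_1)\in[0,1]$ be smooth, equal to $0$ for $x_1\leq e^{r_0+1}$ and to $1$ for $x_1\geq e^{r_0+2}$. Our equation is
\begin{equation}\label{ex2}
w_t=\chi^2\max\{0,\ \mathcal Lw-\ell_1\}.
\end{equation}
Lemma \ref{realize} applies with $f=\chi^2x_1v\,e_1$, $\varsigma=\chi\sqrt{v\omega}\,e_2$, $\lambda=\chi^2\ell_1$ and $\mu=x_1v$, the last being extended by a constant for $x_1\leq e^{r_0}$. Here $\log\mu$ is globally Lipschitz and $\theta^p\mu\leq|\alpha|$, so $b$ is Lipschitz in $x$ with constant $C|\alpha|$. The coefficients are continuous, and $\sigma$ is locally Lipschitz uniformly in $\alpha$. For $p=2$ this gives (A1) of \cite{dl06}.

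{\it Step 2. The solutions.} Let $\tau(r)=\int_r^\infty du/v(u)$ and $t_*=(T-\tau(r_0+3))^+<T$. Let $\xi:\R\to[0,1]$ be smooth and nondecreasing, and vanish exactly on $(-\infty,t_*]$. Define
$$
V(x,t)=\psi(x),\qquad U(x,t)=\psi(x)+Y(r)\cos\bar y\ \xi(t-\tau(r)).
$$
The added term is zero for $t=0$, and for $r\leq r_0+3$; we extend it by zero to $x_1\leq e^{r_0}$. It is positive for $t>t_*$, $|y|<\pi/2$ and large $r$. Since $Y\leq Z$, we have $V\leq U\leq Kg$. As $x_1\leq\lx$ and $h,k$ are nondecreasing, both functions satisfy both bounds in (\ref{class}).

We check that $w=U$ and $w=V$ solve (\ref{ex2}). Where $\chi=0$, they are locally independent of time. Elsewhere there are three cases.

For $|y|<\pi/2$, the identities $Y'=\omega Y$ and $\tau'=-1/v$ give $\mathcal Lw-\ell_1=w_t\geq0$, and $\chi=1$ wherever $w_t\neq0$.

For $|y|>\pi/2$ we have $w_t=0$ and $\mathcal Lw<\ell_1$.

For $|y|=\pi/2$, $w$ is independent of time. So every test function has $\varphi_t=0$, and the subsolution inequality holds. Moreover $w\leq Kg-c\zeta(y)$ inside the strip and $w=Kg$ outside it. Hence $w$ has a concave corner, and no smooth function touches it from below.~$\Box$

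\begin{Remark}\rm
If $\int^\infty k^{-1/p'}dr<\infty$, take $h=1$. Then $\gamma$ is integrable, and the construction works with $\delta_1=0$ and $K=0$. Both solutions are then nonpositive. This is the example announced in the introduction.
\end{Remark}

\subsection{Failure of comparison in dimension one}

On the line, the particle would run past the points where rewards are paid. We therefore let the drift and the noise act at different times, and use a second diffusion to hide each reward.

\medskip
{\it Proof of Theorem \ref{sharp}(ii).}
{\it Step 1. Discretization.} For integers $n\geq n_0$, with $n_0$ large, set
\begin{gather*}
x_n=e^n,\qquad\rho_n=\frac{Y(n)}{Y(n+1)}\in[e^{-C},e^{-1/2}],\qquad z_n=x_n+\rho_n,\\
g_n=2g(n+1),\qquad V_n=-Z(n),\qquad U_n=Y(n)-Z(n)\leq0.
\end{gather*}
Define $c_n$ by
\begin{equation}\label{rec}
V_n=\rho_n(V_{n+1}-c_n)+(1-\rho_n)g_n.
\end{equation}
The sequence $U_n$ satisfies the same relation. By Lemma \ref{profiles}(d), $(-Z/Y)'\geq(c-2\omega g)/Y$. Integrating over $[n,n+1]$ and using that $c,g,Y$ are nondecreasing gives $c_n\geq c(n)$. Also $c_n\leq CZ(n)$, by (\ref{rec}).

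Let $\psi_0$ be the continuous function equal to $0$ on $(-\infty,x_{n_0}-1]$, to $g_n$ at $x_n$ and to $V_{n+1}-c_n$ on $[x_n+1,x_{n+1}-1]$, and affine on the remaining intervals.

{\it Step 2. The equation.} Put $t_n=3\sum_{j\geq n}1/v(j)$. This is finite by Lemma \ref{profiles}(a),(c), and we may assume $t_{n_0}<T$. For $t\geq t_{n_0}$ the equation is $w_t=0$. Divide the $n$th period $[t_{n+1},t_n]$ into three equal intervals. On each of them let $\phi(t)\in[0,2v(n)]$ be continuous, vanish at the endpoints and have integral $1$.

Let $d_n=z_{n+1}-x_n-1$. Take a smooth $\chi_n$ with values in $[0,1]$, supported in $(x_n,x_{n+1}+1)$, equal to $1$ on $[x_n+1,z_{n+1}]$, and with $|\chi_n'|\leq C$. On the first interval the equation is
\begin{equation}\label{transport}
w_t=\max\{0,\ \phi(t)\chi_n(x)(d_nw_x-c_n)\}.
\end{equation}
For $I=[x_-,x_+]$ let $\eta_I=\sqrt{((x-x_-)(x_+-x))^+}$. On the second and third intervals the equation is
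\begin{equation}\label{mix}
w_t=x_n^{3/2}\phi(t)\,\eta_I^4\,w_{xx},
\end{equation}
with $I=[x_n,x_n+1]$ and $I=[x_n-1,z_n]$ respectively. The coefficients are continuous up to $t=0$, since their supports leave every compact set.

{\it Step 3. One period.} We build $U$ and $V$ from pieces that are continuous on closed time intervals. At a junction $U$ may jump down and $V$ may jump up, and we keep the value from the left. This preserves the sub- and supersolution properties, because a viscosity inequality remains valid at the final time of an interval.

Let $P_n^U$ be the function on $(-\infty,x_n+1]$ which equals $\psi_0$ up to $x_n-1$, takes the values $U_n$ at $z_n$ and $U_{n+1}-c_n$ at $x_n+1$, and is affine in between. Define $P_n^V$ in the same way from the sequence $V_n$. We show how to pass from $P_{n+1}$ to $P_n$ during the $n$th period. Apart from additive constants, nothing changes outside $[x_n-1,x_{n+1}+1]$.

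On the first interval, let $\Phi_t$ be the flow of the vector field $\chi_n$ at time $d_n\int_{t_{n+1}}^t\phi$, and take
$$
U(x,t)=P^U_{n+1}(\Phi_t(x))-\frac{c_n}{d_n}\big(\Phi_t(x)-x\big).
$$
It solves $w_t=\phi\chi_n(d_nw_x-c_n)$, so it is a subsolution of (\ref{transport}). For $V$, replace $P^V_{n+1}$ on $[x_n,z_{n+1}]$ by
$$
\max\Big\{P^V_{n+1}(x),\ V_{n+1}-\frac{c_n}{d_n}(z_{n+1}-x)\Big\}.
$$
The second entry is the larger one on $[x_n+1,z_{n+1}]$, and $P_{n+1}^V$ decreases on $[x_n,x_n+1]$ and on $[z_{n+1},x_{n+1}+1]$. The new function is therefore continuous, with slopes at most $c_n/d_n$ on the support of $\chi_n$. It is a stationary supersolution of (\ref{transport}).

At the end of this interval both functions equal $g_n$ at $x_n$. At $x_n+1$ they equal $U_{n+1}-c_n$ and $V_{n+1}-c_n$ respectively. Their Lipschitz constants on $[x_n-1,x_n+1]$ are at most $e^{Cx_n}$.

Now consider an interval on which (\ref{mix}) holds, starting at time $t'$ from a function $P$ with Lipschitz constant at most $e^{Cx_n}$ on $I$. Let $P^I$ be $P$ with its graph over $I$ replaced by the chord. Then $|P-P^I|\leq2e^{Cx_n}\eta_I$. Since $\eta_I^4\eta_I''=-|I|^2\eta_I/4$ inside $I$, the functions
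$$
P^I\mp2\exp\Big(Cx_n-\frac{|I|^2}4x_n^{3/2}\int_{t'}^t\phi\Big)\eta_I
$$
solve (\ref{mix}); outside the interior of $I$ they are stationary and the coefficient vanishes. We use the upper sign for $U$ and the lower sign for $V$. As $1\leq|I|\leq2$, at the final time they are within $e^{-n}$ of $P^I$, provided $n_0$ is large. We then jump to $P^I\mp e^{-n}$ on the whole line.

By (\ref{rec}), the first chord takes the value $U_n$, respectively $V_n$, at $z_n$. The second chord then produces $P^U_n$, respectively $P_n^V$.

{\it Step 4. Conclusion.} Each period starts from an explicit function on the region where it acts. So these pieces define $U$ and $V$ for all $t>0$, the additive constants accumulated up to time $t_n$ being at most $4e^{-n}$ in absolute value. Both functions tend to $\psi_0$ locally uniformly as $t\to0$. For $t>t_{n_0}$,
$$
(U-V)(z_{n_0},t)\geq Y(n_0)-8e^{-n_0}>0.
$$
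By construction, $U\leq Cg(\log x)$ and $V\geq-CZ(\log x)$ for $x\geq x_{n_0}-1$, and both functions are bounded for smaller $x$.

Finally, add to $U$ and $V$ a smooth nondecreasing function $G(x)$, bounded below and equal to $Kg(\log x)$ for $x\geq x_{n_0}-1$. For large $K$, Lemma \ref{profiles}(b) shows that $U+G$ and $V+G$ satisfy (\ref{class}). They are a sub- and a supersolution of the equation obtained by writing $w-G$ for $w$ in (\ref{transport}) and (\ref{mix}).

In the new form of (\ref{transport}) the drift is $f=d_n\phi\chi_n\leq Cx_nv(n)$, and the cost is $\lambda=f(c_n/d_n+G')\geq f^p/C$. Lemma \ref{realize} applies with $\mu=(1+\lambda)^{1/p}$. The new form of (\ref{mix}) adds the uncontrolled diffusion $\sigma=(x_n^{3/2}\phi)^{1/2}\eta_I^2$ and the cost $\sigma^2G''$. These are locally Lipschitz in $x$, and are bounded by $Cx_n$ and $Cx_n^p$ respectively, since $v$ and $e^{-pr}g$ grow polynomially in $r$. Hence \textbf{(H1)} and \textbf{(H3)} hold.~$\Box$

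\section{Study of initial data with standard growth}\label{sec4}

In \cite{dl06} the initial data satisfy $|\psi|\leq C\lx^2$. Under the lower half of this assumption, the two growth conditions decouple and the supersolution may be far more negative.

\begin{Theorem}\label{standard}
Assume \textbf{(H1)} and \textbf{(H3)}, and let $\psi\geq-C\lx^p$. Let $h,\lambda$ be weights with
\begin{equation}\label{two}
\int_0^\infty\frac{dr}{h(r)}=\int_0^\infty\frac{dr}{\lambda(r)}=\infty.
\end{equation}
Let $U$ be a subsolution and $V$ a supersolution, with $U(\cdot,0)\leq\psi\leq V(\cdot,0)$ and
\begin{equation}\label{class2}
U\leq\hat C\lx^ph(s)^{p-1},\qquad V\geq-\hat Ce^{s\lambda(s)}.
\end{equation}
Then $U\leq V$. If either integral in (\ref{two}) converges, the conclusion fails for some Bellman equation satisfying \textbf{(H1)} and \textbf{(H3)}, with $N=1$ and $\psi=0$.
\end{Theorem}

For instance, under the assumptions of \cite{dl06} it is enough that $U\leq C|x|^2\log|x|$ and $V\geq-\exp(C\log^2|x|\,\log\log|x|)$ for large $|x|$.

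\medskip
{\it Proof of Theorem \ref{standard}.}
{\it Part 1. Comparison.} It suffices to show that $V\geq-C\lx^p$, for then Theorem \ref{main} applies with $k=1$. Fixing one control $\alpha$ in (\ref{F}) and using \textbf{(H3)}, we see that $-V$ is a subsolution of
\begin{equation}\label{lineq}
w_t\leq C_2\big(\lx|Dw|+\lx^2|D^2w|+\lx^p\big).
\end{equation}
Choose a smooth weight $\mu$ with $2\lambda(2r)\leq\mu(r)\leq2\lambda(2r+1)$. Then $s\lambda(s)\leq\int_0^s\mu$ and $\int^\infty dr/\mu=\infty$. Hence, for $L,R>0$, the solution of $y'=-L\mu(y)$, $y(T)=R$, exists on $[0,T]$. On the set $Q=\{s(x)\leq y(t),\ 0\leq t<T\}$ define
$$
\chi=\int_0^{y(t)}\mu\,dr-2\mu(y(t))\,(y(t)-s),\qquad
\Phi=Ke^{Lt}\lx^p+\hat Ce^\chi+\frac\eta{T-t}.
$$
In $Q$ we have $\chi_t\geq L\mu(y)^2$ and $\lx|De^\chi|+\lx^2|D^2e^\chi|\leq8\mu(y)^2e^\chi$. So, for large $K$ and $L$ independent of $R$ and $\eta>0$, $\Phi$ is a strict supersolution of (\ref{lineq}) and exceeds $-V$ at $t=0$. It also exceeds $-V$ where $s=y(t)$, by (\ref{class2}). Therefore $-V-\Phi$ cannot have a positive maximum in $Q$, and $-V\leq\Phi$ there.

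At a fixed point, $\chi\leq-\mu(y)(y-2s)\to-\infty$ as $R\to\infty$. Letting $R\to\infty$ and $\eta\to0$ gives $V\geq-Ke^{LT}\lx^p$.

{\it Part 2. The case $\int^\infty dr/h<\infty$.} Consider $w_t=\sup_{\alpha\in\R}\{\alpha w_x-|\alpha|^p\}$ and the solution $V=0$. For $x>1$ let
$$
f(x)=xh(\log x),\qquad\tau(x)=\int_x^\infty\frac{dy}{f(y)},\qquad
U(x,t)=\Big(\int_1^xf^{p-1}dy-\frac1{t-\tau(x)}\Big)^+,
$$
the last formula being used for $t>\tau(x)$. Put $U=0$ at all other points. The function $U$ is continuous, vanishes at $t=0$ and satisfies (\ref{class2}). For each $t>0$ it is positive when $x$ is large. Where it is positive, $U_t=fU_x-f^p$. Thus $U$ is locally a maximum of subsolutions, and comparison fails.

{\it Part 3. The case $\int^\infty dr/\lambda<\infty$.} Let $\lambda_1(r)=\frac12\lambda((r-1)^+)$. Since $\lambda_1$ is nondecreasing and $\int^\infty dr/\lambda_1<\infty$, T\"acklind's theorem \cite{tac} gives a nonzero classical solution $z$ of $z_t=z_{rr}$ in $\R\times[0,T]$, with $z(\cdot,0)=0$ and $|z|\leq Ce^{|r|\lambda_1(|r|)}$. The function $z(\operatorname{arsinh}x,t)$ solves
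$$
w_t=(1+x^2)w_{xx}+xw_x,
$$
which is the Bellman equation with $A=\R$, $b=-x$, $\sigma=\lx$ and $\ell=|\alpha|^p$. Take $U=0$ and $V=-|z(\operatorname{arsinh}x,t)|$. Being a minimum of two solutions, $V$ is a supersolution. It satisfies (\ref{class2}), because $|\operatorname{arsinh}x|\leq s+1$, and it is negative somewhere.~$\Box$

\end{document}
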